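\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mpd}{\mathrm{MPD}}
\newcommand{\ee}{\varepsilon}

\title{The limit law of empirical martingale projections\\ via Monte Carlo integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchet, Wiesel, Zhang and Zhang found the limit law of the adapted Wasserstein
distance from a smoothed empirical measure to the set of martingale couplings. We
give a short, self-contained proof of their theorem, for every exponent
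$\gamma\ge1$, that uses no empirical process theory. The statistic is an integral.
Evaluating it by Monte Carlo reduces the theorem to the finite-dimensional central
limit theorem, and Khintchine's inequality controls the Monte Carlo error. The
proof also needs fewer moments than the original. For $\gamma=1$ in dimension $d$,
any moment of order above $d+2$ suffices, in place of $2d+2$, and this threshold
is sharp.

\medskip\noindent
\emph{Keywords:} martingale projection, adapted Wasserstein distance, integral
functionals of random fields.
\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),(X_2,Y_2),\dots$ be independent copies of a pair $(X,Y)$ of
$\R^d$-valued random vectors with $\E[Y|X]=X$. Blanchet, Wiesel, Zhang and Zhang
\cite{BWZZ} smooth the empirical measure of the first $n$ pairs with a density $f$
and project it onto the martingale laws in the adapted Wasserstein distance of
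order $\gamma$. They call the cost of this projection the \emph{smoothed empirical
martingale projection distance} (SE-MPD). Their main theorem
\cite[Theorem 2, in full form Theorem 5]{BWZZ} gives its limit law after
multiplication by $n^{\gamma/2}$. The rescaled SE-MPD equals $2^{1-\gamma}T_n$,
where
\begin{equation}\label{eq:T}
\begin{gathered}
T_n=\int_{\R^d}\frac{|Z_n(x)|^\gamma}{p_n(x)^{\gamma-1}}\dd x,\\
Z_n(x)=\frac1{\sqrt n}\sum_{i=1}^n(Y_i-X_i)f(x-X_i),\qquad
p_n(x)=\frac1n\sum_{i=1}^nf(x-X_i).
\end{gathered}
\end{equation}
At finitely many points $x$, the integrand converges in law by the central limit
theorem and the law of large numbers. The theorem therefore comes down to one
question:
\begin{center}
\fbox{Why may the limit in \eqref{eq:T} be taken under the integral sign?}
\end{center}

The answer in \cite{BWZZ} goes through uniform estimates. On a large box, Donsker
and Glivenko--Cantelli theorems apply. The complement is tiled by unit cubes. On
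each cube the supremum of $|Z_n|$ is bounded by generic chaining and a moment
inequality for suprema of empirical processes, and $p_n$ is bounded below by a
binomial estimate. The cubes are then summed in two ways, one for each of two
moment assumptions.

Our answer involves no supremum over $x$. Write $T_n=\int\phi_n\dd\nu$ for a fixed
probability measure $\nu$, and replace the integral by the average of $\phi_n$ at
$k$ independent points drawn from $\nu$. For fixed $k$ the average converges in law
as $n\to\infty$. Given the data, its variance is at most
$k^{-1}\int\phi_n^2\dd\nu$. So we need only show that $\int\phi_n^2\dd\nu$ is tight.
For the kernel $f\propto(1+|x|)^{-\rho}$ of \cite{BWZZ}, this follows from
Khintchine's inequality and Peetre's inequality
\begin{equation}\label{eq:peetre}
1+|x+y|\le(1+|x|)(1+|y|),
\end{equation}
which we use once for the denominator and once for the numerator. The same argument
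covers all $\gamma\ge1$ and both moment assumptions.

We now describe the related work and the origin of our tools. The closest in method
is that of Goldfeld and Kato \cite{GK}, who obtain limit laws for the
Gaussian-smoothed total variation distance and $\chi^2$-divergence from the central
limit theorems in $L^1$ and $L^2$. Like them, we work with an integral norm. Their
functionals have no random denominator, and we use no central limit theorem in a
function space. For the Gaussian-smoothed adapted Wasserstein distance between the
empirical and the true law, Larsson, Park and Wiesel \cite{LPW} prove the rate
$n^{-1/2}$ and Wang \cite{Wang} finds the limit law. Both assume subgaussian tails
and neither gives the theorem considered here, for which we know of no proof other
than that of \cite{BWZZ}.

Our two lemmas are classical in substance, and we prove both in full.
Lemma~\ref{lem:mc} is a variant of results of Grinblat \cite{Gr} and of Cremers and
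Kadelka \cite{CK}. Sampling a field at random points is also a known device; see
for instance \cite[Appendix]{Ha}. Lemma~\ref{lem:type} says that $L^q$ has type~2
for $q\ge2$ \cite[Chapter 9]{LT}. Our proof of the closed form of the projection
distance condenses that of \cite{BWZZ}, whose rounding construction comes from
Bartl and Wiesel \cite[Lemma 3.1]{BW}. What we add is the reduction of the limit
theorem to the two lemmas, and the resulting moment condition.

\subsection{Outline}
Section~\ref{sec:main} contains the definitions and the theorem.
Section~\ref{sec:more} records two by-products for $\gamma=1$, which the theorem
does not depend on. The proofs are in Appendix~\ref{sec:proofs}, and no result of
\cite{BWZZ} is assumed in them.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $w(x)=1+|x|$, and
$\|g\|_q=(\int_{\R^d}|g(x)|^q\dd x)^{1/q}$. Laws on $\R^d\times\R^d$ are denoted by
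$\P,\Q$, the underlying probability by $\Pr$, and convergence in distribution by
$\Rightarrow$. The empirical measure is $\P_n=n^{-1}\sum_{i=1}^n\delta_{(X_i,Y_i)}$.
A \emph{martingale pair} is an integrable pair $(X,Y)$ with $\E[Y|X]=X$.

\section{Main contributions}\label{sec:main}

\subsection{The projection distance and its smoothing}

The definitions and the two propositions of this subsection are from \cite{BWZZ}.

\begin{definition}
A coupling of $(X,Y)\sim\P$ and $(X',Y')\sim\Q$ is \emph{bi-causal} if
\[
\mathrm{Law}(Y|X,X')=\mathrm{Law}(Y|X)\quad\text{and}\quad
\mathrm{Law}(Y'|X,X')=\mathrm{Law}(Y'|X').
\]
For $\gamma\ge1$, the \emph{martingale projection distance} $\mpd(\P,\gamma)$ is the
infimum of
\[
\E\big[|X-X'|^\gamma+|Y-Y'|^\gamma\big]
\]
over all laws $\Q$ of martingale pairs and all bi-causal couplings of $\P$ and $\Q$.
\end{definition}

\begin{proposition}[Closed form]\label{prop:closed}
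If $(X,Y)\sim\P$ belongs to $L^\gamma$, then
\[
\mpd(\P,\gamma)=2^{1-\gamma}\,\E\big[\,|\E[Y-X|X]|^\gamma\big].
\]
\end{proposition}

\begin{definition}
Let $\xi$ have density $f$ and be independent of $(X,Y)\sim\P$. Let $\P^{*\xi}$ be
the law of $(X+\xi,Y+\xi)$, and set $\mpd^{*\xi}(\P,\gamma)=\mpd(\P^{*\xi},\gamma)$.
The SE-MPD is $\mpd^{*\xi}(\P_n,\gamma)$. The density $f$ is
\emph{martingality-preserving} if, for every $\P$, the pair $(X+\xi,Y+\xi)$ is a
martingale pair exactly when $(X,Y)$ is.
\end{definition}

Except in Section~\ref{sec:kernels}, the kernel is
\begin{equation}\label{eq:f}
f(x)=C_\rho\,w(x)^{-\rho},\qquad \rho>\gamma+d,
\end{equation}
where $C_\rho$ is the normalizing constant. It is bounded and Lipschitz, and
$\xi\in L^\gamma$.

\begin{proposition}\label{prop:preserve}
The density \eqref{eq:f} is martingality-preserving.
\end{proposition}

\subsection{Asymptotic distribution of the SE-MPD}

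Let $(X,Y)$ be a martingale pair with $Y-X\in L^2$, and let $\{G_x\}_{x\in\R^d}$ be
the centered $\R^d$-valued Gaussian field with covariance
\[
\E[G_xG_y^\top]=\E\big[(Y-X)(Y-X)^\top f(x-X)f(y-X)\big].
\]
As $f$ is Lipschitz, $\E|G_x-G_y|^2\le C|x-y|^2$. By Kolmogorov's criterion we may
thus take $G$ to have continuous paths.

\begin{theorem}[Limit law]\label{thm:main}
Let $\gamma\ge1$ and $\rho>\gamma+d$, and let $f$ be given by \eqref{eq:f}. Let
$(X_i,Y_i)$ be i.i.d.\ copies of a martingale pair $(X,Y)$ such that
\begin{equation}\label{eq:moment}
\E\big[|Y-X|^2\,w(X)^{2a}\big]<\infty\quad\text{for some}\quad
a>\rho\Big(1-\frac1\gamma\Big)+\frac d{2\gamma}.
\end{equation}
Then $f$ is martingality-preserving, and
\begin{equation}\label{eq:limit}
n^{\gamma/2}\,\mpd^{*\xi}(\P_n,\gamma)\ \Rightarrow\
2^{1-\gamma}\int_{\R^d}\frac{|G_x|^\gamma}{\E[f(x-X)]^{\gamma-1}}\dd x .
\end{equation}
The limit is almost surely finite, so the left-hand side is tight.
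\end{theorem}

\begin{remark}[Comparison with \cite{BWZZ}]\label{rem:compare}
Condition \eqref{eq:moment} holds, with $2a=m-2$, if $(X,Y)\in L^m$ for some
\[
m>m_*:=2+2\rho\Big(1-\frac1\gamma\Big)+\frac d\gamma .
\]
In \cite[Theorem 5]{BWZZ} it is assumed that $m>m_1:=2(\gamma+d+\rho(\gamma-1))$, or
that $m>m_2:=2(d+1+\rho-(\rho-1)/\gamma)$ and $\rho>\gamma d+1$. We have
\[
m_1-m_*=2(\gamma-1)+\frac{2\rho(\gamma-1)^2}{\gamma}+d\Big(2-\frac1\gamma\Big),
\qquad
m_2-m_*=\frac2\gamma+d\Big(2-\frac1\gamma\Big).
\]
Both differences are at least $d$. Hence Theorem~\ref{thm:main} contains both cases
of that theorem, and with them \cite[Theorem 2]{BWZZ}.
\end{remark}

\section{By-products and further questions}\label{sec:more}

\subsection{Other kernels for $\gamma=1$}\label{sec:kernels}
For $\gamma=1$ the denominator in \eqref{eq:T} disappears. The proof of
\eqref{eq:limit} then applies, with $s=2a$, to any bounded Lipschitz density $f$
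that has a finite first moment and satisfies $\|w^af\|_2<\infty$. In particular, the
Gaussian kernel is allowed once $(X,Y)\in L^m$ for some $m>d+2$.

\subsection{The number of moments}
For $\gamma=1$ we have $m_*=d+2$, and this cannot be improved.

\begin{proposition}\label{prop:sharp}
Let $\gamma=1$ and let $f$ be given by \eqref{eq:f}. There is a martingale pair in
$L^{d+2}$ for which the sequence $\sqrt n\,\mpd^{*\xi}(\P_n,1)$ is not tight.
\end{proposition}

We make no claim that $m_*$ is optimal for $\gamma>1$. Nor do we treat the separate
results of \cite{BWZZ} on mixing samples and large bandwidths.

\appendix
\section{Technical proofs}\label{sec:proofs}

\subsection{The projection distance revisited}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Put $H=\E[Y-X|X]$. In a bi-causal coupling with a martingale pair $(X',Y')$, we have
$\E[Y-X|X,X']=H$ and $\E[Y'-X'|X,X']=0$. Subtracting gives
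$H=\E[(X'-X)+(Y-Y')\,|\,X,X']$. By Jensen's inequality,
\[
\E|H|^\gamma\le2^{\gamma-1}\,\E\big[|X-X'|^\gamma+|Y-Y'|^\gamma\big].
\]

For the reverse bound, fix $\ee>0$ and a homeomorphism $\psi:\R^d\to(0,1)^d$. Taking
integer parts coordinatewise, set
\[
X'=\ee\Big\lfloor\frac{X+H/2}{\ee}\Big\rfloor+\ee\psi(X),\qquad Y'=X'+(Y-X-H).
\]
The fractional part of $X'/\ee$ is $\psi(X)$, so $\sigma(X')=\sigma(X)$. Hence the
coupling is bi-causal and $\E[Y'|X']=X'$. Both $X'-X$ and $Y-Y'$ lie within
$\ee\sqrt d$ of $H/2$, so the cost tends to $2\,\E|H/2|^\gamma$ as $\ee\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:preserve}]
We have $w(x)^{-\rho}=\Gamma(\rho)^{-1}\int_0^\infty u^{\rho-1}e^{-u}e^{-u|x|}\dd u$.
The Fourier transform of $e^{-u|x|}$ is a positive multiple of the Poisson kernel
$u(u^2+|t|^2)^{-(d+1)/2}$ \cite[Chapter I, Theorem 1.14]{SW}. By Fubini's theorem,
$\E e^{i\langle t,\xi\rangle}>0$ for all $t\in\R^d$.

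Since $\xi\in L^1$, the pairs $(X,Y)$ and $(X+\xi,Y+\xi)$ are either both integrable
or both not. Suppose they are. They have the same increment $D=Y-X$. For any random
vector $W$, Fourier uniqueness for the finite measure
$B\mapsto\E[D\mathbf 1_{\{W\in B\}}]$ shows that $\E[D|W]=0$ if and only if
$\E[De^{i\langle t,W\rangle}]=0$ for all $t$. The claim now follows from
\[
\E\big[De^{i\langle t,X+\xi\rangle}\big]
=\E\big[e^{i\langle t,\xi\rangle}\big]\,\E\big[De^{i\langle t,X\rangle}\big].
\qedhere
\]
\end{proof}

\subsection{The asymptotic distribution revisited}

The proof calls on Lemmas~\ref{lem:mc} and~\ref{lem:type}, which follow it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Proposition~\ref{prop:preserve}. For the second, put
\[
s=2\gamma a-2\rho(\gamma-1),\qquad V_i(x)=(Y_i-X_i)f(x-X_i),\qquad p(x)=\E f(x-X).
\]
The lower bound on $a$ in \eqref{eq:moment} says that $s>d$. After decreasing $a$,
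we may assume that $d<s\le\rho$.

\emph{Step 1: the statistic as an integral.}
Given the data, $\P_n^{*\xi}$ is the law of $(X_I+\xi,Y_I+\xi)$, where $I$ is uniform
on $\{1,\dots,n\}$ and independent of $\xi$. The first coordinate has density $p_n$.
Given that it equals $x$, the index $I$ equals $i$ with probability
$f(x-X_i)/(np_n(x))$, so the increment $Y_I-X_I$ has conditional mean
$Z_n(x)/(\sqrt n\,p_n(x))$. As $\xi\in L^\gamma$, Proposition~\ref{prop:closed} gives
$n^{\gamma/2}\mpd^{*\xi}(\P_n,\gamma)=2^{1-\gamma}T_n$, with $T_n$ as in \eqref{eq:T}.

Since $s>d$, we can choose $c>0$ so that $\nu(\mathrm dx)=c\,w(x)^{-s}\dd x$ is a
probability measure. Set
\[
\phi_n=c^{-1}w^s\,|Z_n|^\gamma p_n^{1-\gamma},\qquad
\phi=c^{-1}w^s\,|G|^\gamma p^{1-\gamma}.
\]
We must show that $\int\phi_n\dd\nu\Rightarrow\int\phi\dd\nu<\infty$. We check the
two hypotheses of Lemma~\ref{lem:mc}.

\emph{Step 2: finite-dimensional convergence.}
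The vectors $V_i(x)$ are square integrable, and they are centered by the martingale
property. By the central limit theorem, the finite-dimensional distributions of
$Z_n=n^{-1/2}\sum_{i\le n}V_i$ converge to those of $G$. Also $p_n(x)\to p(x)>0$
almost surely for each $x$. By Slutsky's theorem, the finite-dimensional
distributions of $\phi_n$ converge to those of $\phi$.

\emph{Step 3: tightness of $\int\phi_n^2\dd\nu$.}
By \eqref{eq:peetre}, $w(x-X_i)\le w(x)w(X_i)$. Hence
\[
p_n(x)\ge b_n\,w(x)^{-\rho},\qquad\text{where}\quad
b_n=\frac{C_\rho}n\sum_{i=1}^nw(X_i)^{-\rho}>0.
\]
Since $s+2\rho(\gamma-1)=2\gamma a$, it follows that
\begin{equation}\label{eq:L2}
\int\phi_n^2\dd\nu=c^{-1}\int w^s|Z_n|^{2\gamma}p_n^{2-2\gamma}\dd x
\le c^{-1}\,b_n^{2-2\gamma}\,\|w^aZ_n\|_{2\gamma}^{2\gamma}.
\end{equation}
By \eqref{eq:peetre} again, $w(x)\le w(x-X_1)w(X_1)$. Hence
\[
\|w^aV_1\|_{2\gamma}\le|Y_1-X_1|\,w(X_1)^a\,\|w^af\|_{2\gamma}.
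\]
Here $\|w^af\|_{2\gamma}^{2\gamma}=C_\rho^{2\gamma}\int w^{s-2\rho}\dd x$ is finite,
because $2\rho-s\ge\rho>d$. Lemma~\ref{lem:type} with $q=2\gamma$, together with
\eqref{eq:moment}, yields
\[
\sup_n\E\|w^aZ_n\|_{2\gamma}^2\le4K_{2\gamma}\,\E\|w^aV_1\|_{2\gamma}^2<\infty .
\]
Finally, $b_n$ converges almost surely to a positive constant. The right-hand side
of \eqref{eq:L2} is therefore tight.
\end{proof}

It remains to supply the two lemmas.

\begin{lemma}[Monte Carlo integration]\label{lem:mc}
Let $\nu$ be a probability measure on $\R^d$, and let $\phi_n,\phi$ be nonnegative
random fields on $\R^d$ with continuous paths. Suppose that
\begin{enumerate}
\item[(a)] the finite-dimensional distributions of $\phi_n$ converge to those of
$\phi$;
\item[(b)] the random variables $R_n=(\int\phi_n^2\dd\nu)^{1/2}$ form a tight
sequence in $[0,\infty)$.
\end{enumerate}
Then $S=\int\phi\dd\nu$ is almost surely finite, and
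$S_n=\int\phi_n\dd\nu\Rightarrow S$.
\end{lemma}

\begin{proof}
Let $U_1,U_2,\dots$ be i.i.d.\ with law $\nu$ and independent of the fields. Put
\[
S_{n,k}=\frac1k\sum_{j=1}^k\phi_n(U_j),\qquad
S_{\infty,k}=\frac1k\sum_{j=1}^k\phi(U_j),
\]
and fix $\lambda>0$. Given $\phi_n$, the average $S_{n,k}$ has mean $S_n$ and variance
at most $R_n^2/k$. Since $|e^{-u}-e^{-v}|\le1\wedge|u-v|$ for $u,v\ge0$,
hypothesis (b) gives
\[
\sup_n\big|\E e^{-\lambda S_{n,k}}-\E e^{-\lambda S_n}\big|
\le\sup_n\E\Big[1\wedge\frac{\lambda R_n}{\sqrt k}\Big]\longrightarrow0
\qquad(k\to\infty).
\]
For fixed $k$, conditioning on $U_1,\dots,U_k$ and using (a) and bounded convergence
gives $\E e^{-\lambda S_{n,k}}\to\E e^{-\lambda S_{\infty,k}}$ as $n\to\infty$. By the
strong law for nonnegative variables, applied given $\phi$, we have
$S_{\infty,k}\to S$ almost surely in $[0,\infty]$. These three facts show that
$\E e^{-\lambda S_n}\to\E e^{-\lambda S}$, where $e^{-\infty}=0$.

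The sequence $S_n\le R_n$ is tight, so letting $\lambda\downarrow0$ gives
$\Pr(S<\infty)=1$. The continuity theorem for Laplace transforms completes the proof.
\end{proof}

Khintchine's inequality \cite[Lemma 4.1]{LT} states that for $q\ge2$ there is a
constant $K_q$ such that, for independent uniform signs $\eta_i$ and real numbers
$u_i$,
\begin{equation}\label{eq:khin}
\Big(\E\Big|\sum_i\eta_iu_i\Big|^q\Big)^{2/q}\le K_q\sum_i|u_i|^2 .
\end{equation}
Summing over coordinates, with the triangle inequality in $L^{q/2}$, extends
\eqref{eq:khin} to $u_i\in\R^d$.

\begin{lemma}\label{lem:type}
Let $q\ge2$, and let $W_1,\dots,W_n$ be i.i.d.\ $\R^d$-valued random fields on $\R^d$
with continuous paths and $\E W_1(x)=0$ for all $x$. Then
\[
\E\Big\|\sum_{i=1}^nW_i\Big\|_q^2\le4K_q\,n\,\E\|W_1\|_q^2 .
\]
\end{lemma}

\begin{proof}
For deterministic functions $g_i$, apply in turn Jensen's inequality,
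\eqref{eq:khin} at each $x$, and the triangle inequality in $L^{q/2}$:
\[
\E\Big\|\sum_i\eta_ig_i\Big\|_q^2
\le\Big(\int\E\Big|\sum_i\eta_ig_i(x)\Big|^q\dd x\Big)^{2/q}
\le K_q\Big\|\sum_i|g_i|^2\Big\|_{q/2}\le K_q\sum_i\|g_i\|_q^2 .
\]
Now let $(W_i')$ be an independent copy of $(W_i)$, and take $g_i=W_i-W_i'$,
independent of the signs. These fields are independent and symmetric, and
$\sum_iW_i(x)=\E[\sum_ig_i(x)\,|\,W_1,\dots,W_n]$. By convexity of $\|\cdot\|_q^2$,
\[
\E\Big\|\sum_iW_i\Big\|_q^2\le\E\Big\|\sum_ig_i\Big\|_q^2
=\E\Big\|\sum_i\eta_ig_i\Big\|_q^2
\le K_q\,n\,\E\|g_1\|_q^2\le4K_q\,n\,\E\|W_1\|_q^2 .\qedhere
\]
\end{proof}

\subsection{The number of moments revisited}

Goldfeld and Kato \cite[Proposition 1]{GK} show that, for smoothed total variation,
tightness forces the pointwise standard deviation to be integrable. The same
obstruction is at work here.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
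Let $X$ have density proportional to $w(x)^{-2d-2}\log^{-2}(e+|x|)$, and let
$Y=X+\eta X$ for an independent uniform sign $\eta$. This is a martingale pair in
$L^{d+2}$. Put
\[
v(x)=\E|G_x|^2=\E|Z_n(x)|^2=\E\big[|X|^2f(x-X)^2\big].
\]
Restricting the last expectation to $\{|X-x|\le1\}$ shows that $\sqrt{v(x)}$ is at
least a constant times $|x|^{-d}/\log|x|$ for $|x|\ge2$. Hence
$J_r:=\int_{|x|\le r}\sqrt{v(x)}\dd x\to\infty$ as $r\to\infty$.

Let $I_r=\int_{|x|\le r}|G_x|\dd x$ and $\kappa=\sqrt{2/(\pi d)}$. Some coordinate of
$G_x$ has variance at least $v(x)/d$, so $\E I_r\ge\kappa J_r$. Minkowski's
inequality gives $\E I_r^2\le J_r^2$. By the Paley--Zygmund inequality,
$\Pr(I_r>\kappa J_r/2)\ge\kappa^2/4$.

As $v$ is bounded, Lemma~\ref{lem:mc} applies to $\phi_n=|Z_n|$ with $\nu$ uniform on
the ball of radius $r$. It gives $\int_{|x|\le r}|Z_n(x)|\dd x\Rightarrow I_r$.
Therefore, for every $r>0$,
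\[
\liminf_{n\to\infty}\Pr(T_n>\kappa J_r/2)\ge\kappa^2/4 .
\]
So $T_n=\sqrt n\,\mpd^{*\xi}(\P_n,1)$ is not tight.
\end{proof}

\end{document}
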